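\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}

\title{Exact Dilation Thresholds for Smooth Non-Uniform $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
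Non-Uniform $k$-Center asks to cover a metric space with balls of several prescribed radii, given a budget for each radius. An $(\alpha,\beta)$-approximation for its smooth version may exceed the cumulative budgets by a factor $\alpha$ and the optimal dilation of the radii by a factor $\beta$. We determine the best possible $\beta$ exactly on infinitely many intervals of $\alpha$.

For an integer $t\ge2$, let $\beta_t\in(2,3)$ solve $\beta^{t-1}(\beta-1)=2^t$. We give a randomized polynomial-time $(\alpha,\beta_t)$-approximation for every $\alpha>t-1/\eu$. Assuming the Small Set Expansion Hypothesis and $\NP\not\subseteq\BPP$, we show that no smaller dilation is achievable for any $\alpha<t$. The optimal dilation is therefore $\beta_t$ throughout $(t-1/\eu,t)$; on the first interval it is $(1+\sqrt{17})/2\approx2.562$. The lower bound also rules out the $(1+\eps,2+\eps)$-approximation asked for by Blauth and Pr\"u\ss ner, and the optimal budget factor at dilation $2+\eps$ is $(2\ln 2)/\eps+O(1)$. For the original non-smooth problem, we improve their $(2,8+\eps)$-approximation to $(2,2.562)$.

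The algorithm rounds the standard linear program directly in the metric, using prices derived from a product of budget slacks.
\end{abstract}

\section{Introduction}

In the \emph{Non-Uniform $k$-Center} problem (NUkC) of Chakrabarty, Goyal, and Krishnaswamy \cite{CGK}, the input is an $n$-point metric space $(V,d)$ with $L$ levels. Level $\ell$ has a radius $r_\ell$ and an integer budget $k_\ell$, where $r_1\ge\dots\ge r_L\ge0$. One seeks the least dilation $\lambda_{\rm opt}$ for which $V$ can be covered using, for every $\ell$, at most $k_\ell$ balls of radius $\lambda_{\rm opt}r_\ell$ centered in $V$. One level gives $k$-Center, and a second level of radius zero gives $k$-Center with outliers.

With exact budgets, no constant-factor approximation exists unless $\mathsf{P}=\NP$ \cite{CGK}. The problem is therefore studied through \emph{$(\alpha,\beta)$-approximations}, which may use $\alpha k_\ell$ balls of radius $\beta\lambda_{\rm opt}r_\ell$ at each level. Since all budgets may equal one, $\alpha\ge 2$ is necessary. Blauth, N\"obel, and Zenklusen \cite{BNZ} introduced \emph{Smooth NUkC} (SNUkC), in which fractional values of $\alpha$ are meaningful. There only the cumulative budgets $k_{\le\ell}=k_1+\dots+k_\ell$ are imposed, and an $(\alpha,\beta)$-approximation may use $\alpha k_{\le\ell}$ balls from the first $\ell$ levels. Such an algorithm yields a $(\lceil\alpha\rceil,\beta)$-approximation for NUkC \cite[Observation~6.1]{BNZ}.

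The central question is which pairs $(\alpha,\beta)$ are achievable. The pair $(24,10)$ was obtained in \cite{CGK}, and $(1+\eps,15+\eps)$ for SNUkC in \cite{BNZ}. Blauth and Pr\"u\ss ner \cite{BP} recently gave a randomized algorithm achieving
\[
 \left(b+\eps,\ \frac{2(b+1)^{1+1/b}}{b}+\eps\right)
\]
for every positive integer $b$. This ranges from $(1+\eps,8+\eps)$ to $(O(\eps^{-1}\log\eps^{-1}),2+\eps)$. They asked whether $(1+\eps,2+\eps)$ is possible. For SNUkC with $\alpha>1$, the only lower bound on the dilation in these papers is the factor $2$ inherited from $k$-Center.

\subsection{Main results}

For an integer $t\ge2$, let $\beta_t$ be the unique solution in $(2,3)$ of
\begin{equation}\label{eq:beta}
 \beta=1+2\,(2/\beta)^{t-1}.
\end{equation}
The sequence starts at $\beta_2=(1+\sqrt{17})/2$ and decreases to $2$. We prove matching upper and lower bounds in terms of these numbers. All approximation parameters are fixed constants, and randomized algorithms succeed with probability arbitrarily close to one.

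\begin{theorem}\label{thm:alg}
For every integer $t\ge2$ and every $\alpha>t-1/\eu$, SNUkC has a randomized polynomial-time $(\alpha,\beta_t)$-approximation. In particular, NUkC has a randomized polynomial-time $(t,\beta_t)$-approximation.
\end{theorem}

The lower bound assumes the Small Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer \cite{RS}, which is stated in Section~\ref{sec:partition}.

\begin{theorem}\label{thm:hard}
Assume SSEH and $\NP\not\subseteq\BPP$. Let $t\ge2$ be an integer, $\alpha<t$, and $\beta<\beta_t$. Then neither SNUkC nor NUkC has a randomized polynomial-time $(\alpha,\beta)$-approximation, even on instances with $t+1$ levels.
\end{theorem}

Let $\beta^*(\alpha)$ be the infimum of all $\beta$ for which SNUkC has a randomized polynomial-time $(\alpha,\beta)$-approximation, and define $\alpha^*(\beta)$ analogously.

\begin{corollary}\label{cor:main}
Assume SSEH and $\NP\not\subseteq\BPP$.
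\begin{enumerate}
\item For every integer $t\ge2$ and every $\alpha\in(t-1/\eu,\,t)$, we have $\beta^*(\alpha)=\beta_t$.
\item For every $\beta\in(2,3)$,
\[
 0\ \le\ \alpha^*(\beta)-\left\lceil\frac{\ln(2/(\beta-1))}{\ln(\beta/2)}\right\rceil\ \le\ 1-\frac1\eu .
\]
In particular, $\alpha^*(2+\eps)=(2\ln2)/\eps+O(1)$.
\end{enumerate}
\end{corollary}

For the second part, note that the ceiling equals $t-1$, where $t\ge 2$ is least with $\beta_t\le\beta$. Apply Theorem~\ref{thm:alg} to $t$ and Theorem~\ref{thm:hard} to $t-1$; for $t=2$ the lower bound $\alpha^*\ge1$ is trivial.

\begin{table}[ht]
\centering
\begin{tabular}{@{}cccc@{}}\toprule
$t$ & range of $\alpha$ & dilation in \cite{BP} & optimal dilation $\beta_t$\\\midrule
2 & $[1.633,\,2)$ & $8+\eps$ & $2.562$\\
3 & $[2.633,\,3)$ & $5.197$ & $2.395$\\
4 & $[3.633,\,4)$ & $4.234$ & $2.306$\\
5 & $[4.633,\,5)$ & $3.739$ & $2.250$\\\bottomrule
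\end{tabular}
\caption{The first four thresholds for SNUkC. Decimals are rounded up.}
\end{table}

Under the stated assumptions, the question of \cite{BP} thus has a negative answer: even with a budget factor of $1.99$, dilation $2.56$ is out of reach. We do not determine $\beta^*(\alpha)$ for $\alpha\in[t-1,t-1/\eu]$. For $t\ge3$ it lies between $\beta_t$ and $\beta_{t-1}$ there, and for $t=2$ we prove only the lower bound. Likewise, the optimal dilation for NUkC with doubled budgets is confined to $[2.394,2.562]$ but not determined.

\subsection{Techniques and proof ideas}

Put $\rho=2/\beta$. A ball of radius $r$, once dilated by $\beta$, can replace other balls in two ways.
\begin{itemize}
\item Centered at a point $u$, it contains every ball through $u$ of radius at most $r/\rho$.
\item Centered at $v$, it contains every ball that meets $\Ball(v,r)$ and has radius at most $(\beta-1)r/2$.
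\end{itemize}
These are the observations behind the factor $2$ of Hochbaum and Shmoys \cite{HS} and the factor $3$ of Charikar and Panigrahy \cite{CP}. The first merges radii within a ratio of $\rho$. The second applies only across a ratio of $(\beta-1)/2$. Equation \eqref{eq:beta} says that $t-1$ ratios of the first kind make up exactly one of the second kind.

Our algorithm does not use the reduction to fire containment on trees that underlies \cite{CGK,BNZ,BP}. It gives each level a price and opens any dilated ball whose fractional contents pay for it. If there is no such ball, it removes a little mass from a largest fractional ball and slightly scales up the other balls inside its dilation. The prices are chosen so that these operations essentially never decrease the product of all budget slacks. The main work is to show that no point loses its coverage. The absence of a profitable ball at $u$ restricts how the mass covering $u$ is spread over the radii. An integral inequality, valid for all prices, then shows that scaling restores this mass faster than it is removed. The additive error is $O_\eps(L)$, which is small enough for the randomized enumeration of \cite{BP}.

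If $\beta<\beta_t$, there are $t$ radii such that no level can stand in for a larger one in the first way, or absorb a smaller one in the second way. We use them to encode vertex cover in $t$-partite hypergraphs with a separate budget for each part. With one total budget, that problem has a $t/2$-approximation by a theorem of Lov\'asz (see \cite{SS}). To obtain the factor $t$, we must prevent a solution from using different parts in different regions of the instance, and this is where SSEH enters. A second difficulty is that the many small balls, once dilated, can imitate undilated large balls. We overcome it by giving each level its own hard vertex cover instance, with edge sizes that increase rapidly toward the large radii.

\subsection{Further related work}

If the number of levels is fixed, budgets need not be violated. There is a $2$-approximation for $k$-Center with outliers and a $(1+\sqrt5)$-approximation for two radii \cite{CGK}, and a $10$-approximation for two radii with outliers \cite{CN}. Later work reaches a constant factor for every fixed number of radii; see \cite[Section~1.3]{BP}. Theorem~\ref{thm:hard} gives a conditional lower bound of $\beta_2$ already for two radii with outliers.

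Rounding guided by a potential is a standard idea \cite{You}, and so is deriving prices from a logarithmic potential \cite{GK}. Our reduction from small set expansion follows Manurangsi \cite{Man}, who combined a technique of Raghavendra, Steurer, and Tulsiani \cite{RST} with a test of Bansal and Khot \cite{BK}. Related bounded-degree instances appear in \cite{LRV}.

\subsection{Outline}

Section~\ref{sec:outline} describes the algorithm, and Section~\ref{sec:analysis} analyzes its rounding step. Section~\ref{sec:hard} derives Theorem~\ref{thm:hard} from a hypergraph partition lemma, which is proved in Section~\ref{sec:partition}. Appendix~\ref{app:known} proves the versions of two known reductions that we use.

\section{High-level outline of our approach}\label{sec:outline}

\subsection{Reduction to compressed instances}

Write $\Ball(v,r)=\{u\in V:d(u,v)\le r\}$. A \emph{pair} $(v,\ell)\in V\times[L]$ has center $v$, level $\ell$, radius $r_\ell$, and ball $\Ball(v,r_\ell)$. For a set $A$ of pairs, $A_\ell$ and $A_{\le\ell}$ consist of its pairs of level exactly $\ell$ and at most $\ell$. We say that $A$ \emph{covers $u$ with dilation $\beta$} if $d(u,v)\le\beta r_\ell$ for some $(v,\ell)\in A$. It is \emph{$(\alpha,\beta)$-feasible} if it covers $V$ with dilation $\beta$ and $|A_{\le\ell}|\le\alpha k_{\le\ell}$ for all $\ell$.

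For $x\in\mathbb{Q}_{\ge0}^{V\times[L]}$, the \emph{mass} $x(A)$ is the sum of $x$ over $A$, and $x_{\le\ell}=x(V\times[\ell])$. The \emph{coverage} of a point is the mass of the pairs whose balls contain it. Throughout, $\eps\in(0,1/2]$ is a fixed rational.

Call an instance \emph{$\eps$-compressed} if its budgets are positive integers, $k_{\le\ell+1}\ge(1+\eps)k_{\le\ell}$ for all $\ell<L$, and $L\le2+\log_{1+\eps}n$. Call it \emph{solvable} if some set $\OPT$ with $|\OPT_\ell|\le k_\ell$ for all $\ell$ covers $V$ with dilation $1$. The next lemma is the budget compression of \cite{BNZ}. We do not need geometrically decreasing radii, so no dilation is lost.

\begin{lemma}\label{lem:compress}
A polynomial-time algorithm finding $(\alpha,\beta)$-feasible solutions of solvable $\eps$-compressed instances yields a $((1+\eps)\alpha,\beta)$-approximation for SNUkC.
\end{lemma}

\subsection{Rounding fractional solutions}

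The main ingredient of Theorem~\ref{thm:alg} is the following rounding theorem. It holds for arbitrary radii.

\begin{theorem}\label{thm:round}
There is a constant $c_\eps$ with the following property. Let $t\ge2$, let $U\subseteq V$, and let $x\in\mathbb{Q}_{\ge0}^{V\times[L]}$ give coverage at least $t-1/\eu+\eps$ to every point of $U$. Then one can compute in deterministic polynomial time a set $A$ that covers $U$ with dilation $\beta_t$ and satisfies
\[
 |A_{\le\ell}|\le(1+\eps)^2x_{\le\ell}+c_\eps L\qquad\text{for all }\ell\in[L].
\]
\end{theorem}

Fix an order of the pairs by nondecreasing level. For a pair $B=(v,\ell)$, let $N(B)$ be the set of pairs whose balls are contained in $\Ball(v,\beta_tr_\ell)$. Thus $B\in N(B)$. These sets can be computed exactly, since a number $z\ge0$ is at most $\beta_t$ if and only if $z^{t-1}(z-1)\le2^t$.

The procedure modifies $x$, a set $A$, and an integer $s$ that records the permitted additive error. Let $X_\ell$ be the initial value of $x_{\le\ell}$. The current \emph{slack} and \emph{price} of level $\ell$ are
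\[
 \sigma_\ell=(1+\eps)X_\ell+s-x_{\le\ell}-\frac{|A_{\le\ell}|}{1+\eps}
 \qquad\text{and}\qquad
 p_\ell=\sum_{i=\ell}^L\frac1{\sigma_i}.
\]
The slacks will remain positive, so $p_1>\dots>p_L>0$. The \emph{value} of a set $N$ of pairs is
\begin{equation}\label{eq:val}
 \val(N)=\sum_{(v,\ell)\in N}p_\ell\,x_{v,\ell}=\sum_{i=1}^L\frac{x(N_{\le i})}{\sigma_i}.
\end{equation}

\begin{algo}\label{alg:round}
Set $A=\emptyset$, $s=L$, and $\xi=1/\lceil4nL/\eps\rceil$. While $x\ne0$, perform the first applicable operation from the following list. Then return $A$.
\begin{description}
\item[Pad.] If $p_1>\eps$, increase $s$ by one.
\item[Open.] If some pair $B=(v,\ell)$ has $\val(N(B))\ge p_\ell$, add $B$ to $A$ and set $x$ to zero on $N(B)$. The pair $B$ need not have positive mass.
\item[Shift.] Let $B$ be the first pair with positive mass, called the \emph{leader}. Decrease $x_B$ by $\min\{\xi,x_B\}$, and multiply $x$ by $1+\xi$ on $N(B)\setminus\{B\}$.
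\end{description}
\end{algo}

Theorem~\ref{thm:round} is the conjunction of two lemmas, both proved in Section~\ref{sec:analysis}.

\begin{lemma}\label{lem:budget}
All slacks remain positive, Algorithm~\ref{alg:round} runs in polynomial time, and its output satisfies $|A_{\le\ell}|\le(1+\eps)^2X_\ell+c_\eps L$ for all $\ell$.
\end{lemma}

\begin{lemma}\label{lem:cover}
The output covers, with dilation $\beta_t$, every point whose initial coverage is at least $t-1/\eu+\eps$.
\end{lemma}

\subsection{Randomized enumeration}

The additive error matters only on levels with cumulative budget $O_\eps(\log n)$. We handle those levels by the dual-guided sampling of Blauth and Pr\"u\ss ner.

\begin{lemma}[Adapted from \cite{BP}]\label{lem:enum}
Consider a solvable $\eps$-compressed instance and $h\in\{0,\dots,L\}$. A randomized polynomial-time procedure returns, with probability at least $2^{-O_\eps(k_{\le h})}$, a set $C\subseteq V\times[h]$ and a vector $x\ge0$ supported on levels $h+1,\dots,L$ such that
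\begin{itemize}
\item $|C_\ell|\le k_\ell$ for $\ell\le h$, and $x(V\times\{\ell\})\le k_\ell$ for $\ell>h$;
\item every point that $C$ does not cover with dilation $2$ has coverage at least $1-\eps$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Consider a solvable $\eps$-compressed instance, and let $h\in\{0,\dots,L\}$ be largest with $k_{\le h}\le c_\eps L/\eps$. Polynomially many repetitions of Lemma~\ref{lem:enum} produce $C$ and $x$ with probability close to one, and success can be checked. If $h=L$, then $C$ is $(1,2)$-feasible.

Otherwise choose a rational $a$ with $t-1/\eu+\eps\le a(1-\eps)\le t-1/\eu+2\eps$. Apply Theorem~\ref{thm:round} to $ax$, using only levels $h+1,\dots,L$, and let $A$ be the result. Then $C\cup A$ covers $V$ with dilation $\beta_t$ and respects the first $h$ cumulative budgets. For $\ell>h$ we have $c_\eps L<\eps k_{\le\ell}$, and so
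\[
 |(C\cup A)_{\le\ell}|\le k_{\le h}+(1+\eps)^2a\,(k_{\le\ell}-k_{\le h})+c_\eps L\le\bigl((1+\eps)^2a+\eps\bigr)k_{\le\ell}.
\]
Lemma~\ref{lem:compress} costs another factor $1+\eps$. The resulting budget factor tends to $t-1/\eu$ as $\eps\to0$. The claim for NUkC follows by taking $\alpha=t$ in \cite[Observation~6.1]{BNZ}.
\end{proof}

\section{Analysis of the rounding procedure}\label{sec:analysis}

\subsection{Running time and budgets}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
We track $\Pi=\prod_i\sigma_i$. Initially $\sigma_i=\eps X_i+L>0$. Each operation multiplies $\sigma_i$ by $1+a_i-b_i$, where $a_i\sigma_i\ge0$ is the slack gained and $b_i\sigma_i\ge0$ is the slack used. Put $a=\sum_ia_i$ and $b=\sum_ib_i$. If $b<1$, all slacks stay positive, and $\Pi$ is multiplied by
\[
 \prod_i(1+a_i-b_i)\ge\prod_i(1+a_i)(1-b_i)\ge(1+a)(1-b).
\]
We compute $a$ and $b$ from \eqref{eq:val}. All prices are at most $\eps$ when Open or Shift is performed.
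\begin{itemize}
\item For Pad, $a=p_1>\eps$ and $b=0$. The factor exceeds $1+\eps$.
\item For Open at level $\ell$, we have $a=\val(N(B))\ge p_\ell$ and $b=p_\ell/(1+\eps)\le p_\ell/(1+p_\ell)$. The factor is at least $1$.
\item For Shift with a leader $B$ of level $\ell$, we have $a=\min\{\xi,x_B\}p_\ell$. Since Open does not apply, $b\le\xi\val(N(B))<\xi p_\ell$. The factor is at least $1-\xi^2$ if $x_B\ge\xi$, and at least $1-\xi$ otherwise.
\end{itemize}
A leader has mass less than one, as otherwise it could be opened. A pair of mass zero never regains mass, so a leader remains the first pair with positive mass until its mass is gone. Each pair therefore leads at most $1/\xi$ Shifts, at most one of them with $x_B<\xi$. All Shifts together multiply $\Pi$ by at least $1-2nL\xi\ge1/2$.

At any time there have been $s-L$ Pads, and $\sigma_i\le(1+\eps)X_i+s$. Hence
\[
 \tfrac12(1+\eps)^{s-L}\le\prod_{i=1}^L\frac{(1+\eps)X_i+s}{\eps X_i+L}\le\max\Bigl\{\frac2\eps,\frac sL\Bigr\}^{L}.
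\]
Taking $L$-th roots gives $(1+\eps)^{s/L-1}\le2\max\{2/\eps,s/L\}$, so $s=O_\eps(L)$. The bound on $|A_{\le\ell}|$ now follows from $\sigma_\ell>0$.

There are $O_\eps(L)$ Pads and at most $nL/\xi$ Shifts. There are at most $nL$ Opens, since each shrinks the support of $x$. A mass is only ever multiplied by $1+\xi$, decreased by $\xi$, or set to zero, so all numbers have polynomial encoding length.
\end{proof}

\subsection{Correctness}

We have no control over the ratios between prices, so we need an inequality that holds for all of them. For a subset of the real line, $|\cdot|$ denotes Lebesgue measure.

\begin{lemma}\label{lem:integral}
Let $p:[0,\infty)\to[0,\infty)$ be integrable, and define
\[
 P(z)=\int_z^\infty p(y)\,dy\qquad\text{and}\qquad\psi(z)=\bigl|\{y\ge0:p(y)>P(z)\}\bigr|.
\]
If $P(1)>0$, then $\int_0^1\psi(z)\,dz\le1$.
\end{lemma}
\begin{proof}
The function $P(z)/(1-z)$ is positive and continuous on $[0,1)$ and tends to infinity at $1$. Let $F$ be its minimum, attained at $z^*$. Since $P(z)\ge F(1-z)$, for each $y$ the set $\{z\in[0,1]:P(z)<p(y)\}$ has measure at most $\min\{1,p(y)/F\}$. Exchanging the order of integration gives
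\[
 \int_0^1\psi(z)\,dz\le\int_0^\infty\min\Bigl\{1,\frac{p(y)}F\Bigr\}\,dy\le z^*+\frac{P(z^*)}F=1.\qedhere
\]
\end{proof}

To prove Lemma~\ref{lem:cover}, we consider an uncovered point at the moment its coverage peaks. We show that its coverage rises above the peak while the next unit of its mass is shifted.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put $\rho=2/\beta_t$ and $m=1/\xi$. Suppose that $u$ has initial coverage at least $t-1/\eu+\eps$ and is not covered by the output. Let $\mathcal B$ be the set of pairs whose balls contain $u$. No Open affects $\mathcal B$. Call a Shift a \emph{$u$-step} if its leader lies in $\mathcal B$. The coverage $x(\mathcal B)$ decreases only in $u$-steps, by at most $\xi$ in each, and it ends at zero.

Choose a $u$-step before which $x(\mathcal B)$ is largest. Call it step $0$, number the subsequent $u$-steps $1,2,\dots$, and let $R_i$ be the coverage just before step $i$. Then $R_0\ge t-1/\eu+\eps>1$. Consequently steps $0,\dots,m$ exist, and
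\begin{equation}\label{eq:peak}
 R_i\le R_0\qquad\text{for }i=1,\dots,m.
\end{equation}

\emph{The mass just before step $0$.} Using the masses and prices at this moment, lay out the pairs of $\mathcal B$ in their fixed order along $[0,R_0)$. Each pair occupies an interval, closed on the left and open on the right, whose length is its mass. Let $r(z)$ and $p(z)$ be the radius and the price of the pair at position $z$, and let $p(z)=0$ for $z\ge R_0$. Both functions are nonincreasing. Define $P$ and $\psi$ as in Lemma~\ref{lem:integral}; note that $P(1)>0$. For $y,z\in[0,R_0)$ we claim that
\begin{equation}\label{eq:noopen}
 r(y)\ge\rho\,r(z)\quad\Longrightarrow\quad p(y)>P(z).
\end{equation}
Indeed, let $\ell$ be the level at position $y$. The balls at positions $z$ and beyond contain $u$, so they lie within distance $2r(z)\le\beta_tr_\ell$ of $u$. Thus $\val(N(u,\ell))\ge P(z)$. Since Open does not apply, this value is less than $p_\ell=p(y)$.

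It follows that, for every $a\ge0$, the positions with radius in $[\rho a,a]$ have measure less than $1$. If there are any, they form an interval $[z,z')$. Taking $y$ in its last pair, \eqref{eq:noopen} gives $(z'-z)p(y)\le P(z)<p(y)$.

Now fix $z\in[0,1)$. By \eqref{eq:noopen}, the positions with radius at least $\rho r(z)$ have measure at most $\psi(z)$. The range $[\rho^{t-1}r(z),\rho r(z))$ is covered by $t-2$ ranges of the form $[\rho a,a]$. Therefore
\begin{equation}\label{eq:far}
 \bigl|\{y\in[0,R_0):r(y)<\rho^{t-1}r(z)\}\bigr|\ \ge\ R_0-\psi(z)-(t-2).
\end{equation}

\emph{The next $m$ steps.} For $0\le j<m$, the leader of step $j$ has radius at least $r(j\xi)$. To see this, note that the pairs of $\mathcal B$ preceding it have lost all their mass during steps $0,\dots,j-1$. Their intervals thus have total length at most $j\xi$, so position $j\xi$ belongs to the leader or to a later pair.

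Fix $0\le i<m$, and let $Z_i$ consist of the pairs of $\mathcal B$ with radius less than $\rho^{t-1}r(i\xi)$. Let $B=(v,\ell)$ be the leader of any step $j\in\{0,\dots,i\}$, so that $r_\ell\ge r(i\xi)$. Every ball from $Z_i$ shares the point $u$ with the ball of $B$. By \eqref{eq:beta}, it lies within distance
\[
 r_\ell+2\rho^{t-1}r_\ell=\beta_tr_\ell
\]
of $v$. Hence $Z_i\subseteq N(B)\setminus\{B\}$, and each of the steps $0,\dots,i$ multiplies the mass of $Z_i$ by $1+\xi$. Operations between these steps cannot decrease any mass in $\mathcal B$. With \eqref{eq:far}, we obtain
\[
 R_{i+1}-R_i\ \ge\ -\xi+\xi(1+\xi)^i\bigl(R_0-\psi(i\xi)-t+2\bigr).
\]
Multiply by $q^i$, where $q=1/(1+\xi)$, and sum over $i$. As $\psi$ is nondecreasing, Lemma~\ref{lem:integral} gives $\xi\sum_{i<m}\psi(i\xi)\le1$. Also $q^m\ge1/\eu$, so
\[
 \xi\sum_{i<m}q^i=(1+\xi)(1-q^m)<1-1/\eu+\xi.
\]
Since $\xi\le\eps$, we conclude that
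\[
 \sum_{i=0}^{m-1}q^i(R_{i+1}-R_i)\ >\ R_0-t+\frac1\eu-\xi\ \ge\ 0.
\]
However, the left side equals $\sum_{i=1}^{m-1}(q^{i-1}-q^i)(R_i-R_0)+q^{m-1}(R_m-R_0)$, which is at most zero by \eqref{eq:peak}. This is a contradiction.
\end{proof}

\section{Approximation hardness}\label{sec:hard}

\subsection{Two gap problems}

We combine two reductions from the same 3-CNF formula $\varphi$. The first is due to Dinur, Guruswami, Khot, and Regev \cite{DGKR}; the degree bound is recorded by Guruswami and Lee \cite[Section~2]{GL}. The \emph{density} of a subset is its relative size, and a vertex set is \emph{independent} if it contains no edge.

\begin{theorem}[\cite{DGKR,GL}]\label{thm:dgkr}
For all $D\ge3$ and $\delta>0$ there are a constant $\Gamma$ and a polynomial-time map from formulas $\varphi$ to $D$-uniform hypergraphs of maximum degree at most $\Gamma$ such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, there is a vertex cover of density at most $(1+\delta)/(D-1)$;
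\item otherwise, every independent set has density at most $\delta$.
\end{itemize}
\end{theorem}

The second is a $t$-way, bounded-degree version of Manurangsi's hardness result for hypergraph bisection \cite{Man}. We prove it in Section~\ref{sec:partition}.

\begin{lemma}\label{lem:partition}
Assume SSEH. For all $t\ge2$ and $\delta\in(0,1)$ there are a constant $\Delta$ and a randomized polynomial-time algorithm as follows. Given $\varphi$ and a positive integer $M$ in unary, it outputs a set $X$ and a multiset $H$ of subsets of $Y=X\times[M]$. Each member of $H$ has at most $\Delta$ elements, and each element lies in at most $\Delta$ members. With probability at least $0.9$:
\begin{itemize}
\item if $\varphi$ is satisfiable, $X$ has a partition into $X_1,\dots,X_t$, each of density at most $1/t+\delta$, such that all but at most $\delta|Y|$ members of $H$ are contained in some $X_\ell\times[M]$;
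\item otherwise, for all $U_1,\dots,U_t\subseteq Y$ of density at least $\delta$, at least $|Y|$ members of $H$ meet every $U_\ell$.
\end{itemize}
\end{lemma}

\subsection{The instance}

To prove Theorem~\ref{thm:hard}, we may assume that $\alpha$ and $\beta$ are rational with $1\le\alpha<t$ and $2<\beta<\beta_t$. By \eqref{eq:beta}, we can choose rationals $\rho>0$ and $\delta\in(0,0.1]$ with
\begin{equation}\label{eq:params}
 \rho<2/\beta,\qquad 1+2\rho^{t-1}>\beta,\qquad \alpha(1+\delta)(1/t+4\delta)\le1-3\delta.
\end{equation}
The radii are $r_\ell=\rho^{\ell-1}$ for $\ell\in[t]$, and $r_{t+1}=0$.

\paragraph{Constants.} We choose integers $D_t<\dots<D_1$ in this order. Let $\Gamma_\ell$ denote the degree bound of Theorem~\ref{thm:dgkr} for $D_\ell$ and $\delta$. Take $D_t>2t/\delta$, and obtain $\Delta$ from Lemma~\ref{lem:partition} with $\delta/D_t$ in place of $\delta$. Put
\[
 q_\ell=1+\sum_{i=\ell+1}^t\Delta\Gamma_iD_i .
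\]
For $\ell=t-1,\dots,1$, take $D_\ell>\max\{2tq_\ell^3,\,2D_{\ell+1}/\delta\}$. The inequality $D_\ell>2tq_\ell^3$ also holds for $\ell=t$.

\paragraph{Hypergraphs.} For $\ell\in[t]$, let $\mathcal P_\ell$ be the $D_\ell$-uniform hypergraph that Theorem~\ref{thm:dgkr} produces from $\varphi$. Let $M$ be the product of their numbers of vertices. Obtain $X$, $Y$, and $H$ from Lemma~\ref{lem:partition}, and put $N=|Y|$. Below we assume that the conclusion of that lemma holds.

For each $\ell$, fill every fiber $\{a\}\times[M]$ of $Y$ with disjoint copies of $\mathcal P_\ell$, and let $E_\ell$ be the resulting edge set on $Y$. For $h\in H$, let $E_\ell(h)$ consist of the edges of $E_\ell$ that meet $h$.

\paragraph{Budgets and metric.} Set
\[
 k_\ell=\bigl\lfloor(1/t+4\delta)N/D_\ell\bigr\rfloor\quad\text{for }\ell\in[t],\qquad k_{t+1}=tN+|H|.
\]
The set $V$ consists of
\begin{itemize}
\item a \emph{site} $y^\ell$ of level $\ell$ for each $y\in Y$ and $\ell\in[t]$;
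\item a \emph{hub} for each $h\in H$;
\item $t\,k_{\le t+1}$ \emph{clients} of type $(h,e_1,\dots,e_t)$, for each $h\in H$ and each choice of edges $e_\ell\in E_\ell(h)$. We call them clients of $h$.
\end{itemize}
Build a bipartite graph $G$ on $V$. A client of type $(h,e_1,\dots,e_t)$ is joined to the hub $h$ by an edge of length $r_t$, and to $y^\ell$ by an edge of length $r_\ell$ for every $\ell\in[t]$ and $y\in e_\ell$. Let $d$ be the shortest-path metric of $G$, truncated at $3$. The instance has polynomial size.

\subsection{Completeness and soundness}

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $V$ can be covered with dilation $1$ using at most $k_\ell$ pairs of each level $\ell$.
\end{lemma}
\begin{proof}
For each $\ell\in[t]$, take a minimum vertex cover in every copy of $\mathcal P_\ell$ inside $X_\ell\times[M]$. Open a ball of level $\ell$ at $y^\ell$ for each chosen $y$. As $D_\ell\ge1+1/\delta$, the number of these balls is at most
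\[
 \Bigl(\frac1t+\delta\Bigr)\frac{(1+\delta)N}{D_\ell-1}\le\Bigl(\frac1t+\delta\Bigr)(1+\delta)^2\frac N{D_\ell}\le\Bigl(\frac1t+3\delta\Bigr)\frac N{D_\ell}.
\]
If $h\subseteq X_\ell\times[M]$, every edge of $E_\ell(h)$ contains a chosen element, so all clients of $h$ are covered. At each of the at most $\delta N/D_t$ remaining hubs, open a ball of level $t$. Finally, cover all sites and hubs by balls of radius zero.
\end{proof}

\begin{lemma}\label{lem:no}
If $\varphi$ is unsatisfiable, there is no $(\alpha,\beta)$-feasible solution.
\end{lemma}
\begin{proof}
Suppose that $A$ is one. Since $D_i>2D_{i+1}/\delta$, we have $\sum_{i\le\ell}1/D_i\le(1+\delta)/D_\ell$. So \eqref{eq:params} gives
\begin{equation}\label{eq:count}
 |A_{\le\ell}|\le(1-3\delta)N/D_\ell\qquad\text{for }\ell\in[t].
\end{equation}
We will find an uncovered client.

Call $y\in Y$ \emph{$\ell$-marked} if $y^\ell$ is the center of a pair in $A_{\le t}$, or is adjacent in $G$ to the center of a pair in $A_\ell$. Every vertex has at most $D_\ell$ neighbors among the sites of level $\ell$. By \eqref{eq:count}, the number of $\ell$-marked elements is at most
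\[
 |A_{\le t}|+D_\ell|A_\ell|\le N/D_t+(1-3\delta)N\le(1-2\delta)N.
\]
Let $U_\ell$ be the union of the edges of $E_\ell$ that have no $\ell$-marked element. The elements that are neither $\ell$-marked nor in $U_\ell$ form an independent set, so there are at most $\delta N$ of them. Thus $|U_\ell|\ge\delta N$. By Lemma~\ref{lem:partition}, at least $N$ members of $H$ meet all of $U_1,\dots,U_t$.

Let $G_\ell$ be obtained from $G$ by deleting the sites of levels $1,\dots,\ell$. A pair $(c,\ell)\in A_{\le t}$ \emph{spoils} $h$ if $G_\ell$ contains a path with at most three edges from $c$ to a client of $h$. A site of level $i$ is adjacent to clients of at most $\Delta\Gamma_iD_i$ hubs. Conversely, the clients of one hub are adjacent to at most $\Delta\Gamma_iD_i$ sites of level $i$ in total. So in $G_\ell$, each site or hub is adjacent to clients of at most $q_\ell$ hubs, and the clients of one hub have at most $q_\ell$ neighbors in total. Hence $(c,\ell)$ spoils at most $q_\ell^3$ hubs. Altogether at most $\sum_{\ell\le t}q_\ell^3N/D_\ell<N/2$ hubs are spoiled.

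Choose an unspoiled $h$ that meets all the $U_\ell$. For each $\ell$, choose $e_\ell\in E_\ell(h)$ with no $\ell$-marked element. As $|A|<t\,k_{\le t+1}$, some client $u$ of type $(h,e_1,\dots,e_t)$ is not the center of any pair in $A$.

Let $(c,\ell)\in A$ cover $u$. Then $c\ne u$, so $\ell\le t$, and $G$ has a path from $c$ to $u$ of length at most $\beta r_\ell$. This path has at most three edges, because $4r_t>2(\beta-1)>\beta$. Since $h$ is unspoiled, it contains a site $y^i$ with $i\le\ell$. There are three cases.
\begin{itemize}
\item The path has one edge. Then $c=y^i$ and $y\in e_i$, so $e_i$ has an $i$-marked element.
\item The path has two edges. Then $y^i$ is its middle vertex and $2r_i\le\beta r_\ell<2r_\ell/\rho$, which forces $i=\ell$. So $y\in e_\ell$ is $\ell$-marked.
\item The path has three edges. One of them has length $r_i\ge r_\ell$. By \eqref{eq:params}, the path has length at least $r_\ell+2r_t\ge(1+2\rho^{t-1})r_\ell>\beta r_\ell$.
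\end{itemize}
Each case is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Run the supposed approximation algorithm, for either problem, on the instance above. Accept $\varphi$ if the output is $(\alpha,\beta)$-feasible. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, this decides satisfiability in polynomial time with bounded error.
\end{proof}

\section{Proof of the partition lemma}\label{sec:partition}

For a regular edge-weighted graph on a vertex set $W$, let $\mathcal E(S,S')$ be the probability that a uniformly random vertex lies in $S$ and a random neighbor of it lies in $S'$. SSEH \cite{RS} asserts that for every $\eta>0$ there is $\mu\in(0,1/2]$ for which it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes.] Some $S\subseteq W$ of density $\mu$ has $\mathcal E(S,W\setminus S)\le\eta\mu$.
\item[No.] Every $S\subseteq W$ of density $\mu$ has $\mathcal E(S,S)\le\eta\mu$.
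\end{description}
Here $\mu|W|$ is an integer, which we may assume is at least $2$.

The construction below adapts those of \cite{RST,Man}, and the influence argument adapts the decoding in \cite{RS,RST}. We need sets of constant size, so we sample from a subcube instead of including all of it. For this we use the ``It Ain't Over Till It's Over'' theorem. For $f:[b]^R\to[0,1]$, let $\Inf_i(f)=\E[\Var_{\omega_i}f(\omega)]$ under the uniform measure.

\begin{theorem}[{\cite[Theorem~4.9]{MOO}}]\label{thm:moo}
For all $b\ge2$ and $\nu,\delta,\theta\in(0,1)$ there are $\gamma,\tau\in(0,1)$ such that the following holds for every $R$. Let $f:[b]^R\to[0,1]$ have mean at least $\delta/2$ and all influences at most $\tau$. Choose $\omega\in[b]^R$ uniformly, and let $J$ contain each coordinate independently with probability $\nu$. With probability at least $1-\theta$, the average of $f$ over the points that agree with $\omega$ outside $J$ is at least $\gamma$.
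\end{theorem}

The theorem in \cite{MOO} prescribes the mean exactly; the form above follows by scaling $f$ down.

\paragraph{Parameters.} Given $t$ and $\delta$, fix the following constants in order. Let
\[
 \theta=\frac1{8t},\qquad \delta'=\frac\delta{1600t},\qquad b=\Bigl\lceil\frac4{\theta\delta^2}\Bigr\rceil .
\]
Choose an integer $K\ge1$ such that a binomial variable with success probability at most $1/2$ and mean at least $K$ lies in each residue class modulo $t$ with probability at most $1/t+\delta$. This is possible because its nontrivial Fourier coefficients modulo $t$ have absolute value at most $\exp(-K(1-\cos(2\pi/t))/2)$. Let $\nu=\delta'/(4Kb)$, and take $\gamma,\tau$ from Theorem~\ref{thm:moo}. Put
\[
 q=\Bigl\lceil\frac{\ln(1/\theta)}\gamma\Bigr\rceil,\qquad
 \kappa=\min\Bigl\{\frac\tau8,\frac{\delta'}{20Kbq}\Bigr\},\qquad
 Q=\Bigl\lceil\frac{12}{\kappa^2\tau^2}\Bigr\rceil,\qquad
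 \eta=\min\Bigl\{\kappa,\frac{\theta\tau}{144KbQ^2}\Bigr\}.
\]
Use SSEH with this $\eta$ to turn $\varphi$ into a graph on $W$. Let $R=\lceil Kb/\mu\rceil$, so that $Kb\le R\mu\le2Kb$. A \emph{noisy step} from a vertex goes to a uniformly random vertex with probability $\kappa$, and to a random neighbor otherwise.

\paragraph{A random set.} Let $X=W^R\times[b]^R$ and $Y=X\times[M]$. To generate a set $h\subseteq Y$, choose $(a,\omega)\in X$ uniformly, and let $J$ contain each coordinate independently with probability $\nu$. Then repeat the following $q$ times independently. All resampling is uniform.
\begin{enumerate}
\item Obtain $\omega'$ from $\omega$ by resampling the coordinates in $J$.
\item Obtain $\omega''$ from $\omega'$ by resampling each coordinate independently with probability $\kappa$.
\item Obtain $a'$ from $a$ by an independent noisy step in each coordinate.
\item Obtain $a''$ from $a'$ by resampling every coordinate $i$ with $\omega''_i\ne1$.
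\item Apply one uniformly random permutation of the coordinates to both $a''$ and $\omega''$. Append a uniformly random element of $[M]$, and add the result to $h$.
\end{enumerate}
Each of the $q$ generated elements is uniformly distributed on $Y$.

\begin{lemma}\label{lem:mono}
In the Yes case, $X$ has a partition into $X_1,\dots,X_t$, each of density at most $1/t+\delta$, such that $h$ lies in some $X_\ell\times[M]$ with probability at least $1-\delta'$.
\end{lemma}
\begin{proof}
Let $S$ be the set from the Yes case. Partition $X$ according to the residue modulo $t$ of $|\{i:a_i\in S,\ \omega_i=1\}|$. This count is binomial with success probability $\mu/b$ and mean at least $K$, so the densities are as required.

All elements of $h$ have the same count as $(a,\omega)$ unless, for some coordinate $i$ and some repetition, one of the following happens: $a_i\in S$ and coordinate $i$ is resampled in step~1 or~2; or exactly one of $a_i,a'_i$ lies in $S$. The probability of this is at most
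\[
 R\mu\nu+qR\bigl(\mu\kappa+2\mu(\eta+\kappa)\bigr)\le2Kb\nu+10Kbq\kappa\le\delta'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hit}
In the No case, $h$ misses any fixed $U\subseteq Y$ of density at least $\delta$ with probability at most $4\theta=1/(2t)$.
\end{lemma}
\begin{proof}
Let $F(a'',\omega'')$ be the probability that step~5 produces an element of $U$. Then $F$ has mean at least $\delta$ and is invariant under simultaneous permutations of the coordinates. Define functions from $[b]^R$ to $[0,1]$ by
\[
 g_{a'}(\omega')=\E[F(a'',\omega'')\mid a',\omega']\qquad\text{and}\qquad f_a=\E[g_{a'}\mid a].
\]
Given $(a,\omega,J)$, the $q$ elements are independent. Each lies in $U$ with probability equal to the average of $f_a$ over the points that agree with $\omega$ outside $J$. So if $f_a$ satisfies the hypotheses of Theorem~\ref{thm:moo}, then, given $a$, the set $h$ misses $U$ with probability at most $\theta+(1-\gamma)^q\le2\theta$. It remains to show that each of the two hypotheses fails with probability at most $\theta$ over $a$.

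\emph{The mean.} Let $m(a)$ be the mean of $f_a$; then $\E[m]\ge\delta$. We have $m=\E_{\omega''}[m_{\omega''}]$ for uniform $\omega''$, where $m_{\omega''}(a)=\E[F(a'',\omega'')\mid a,\omega'']$. By step~4, $m_{\omega''}$ depends only on the coordinates $i$ with $\omega''_i=1$. Hence its Efron--Stein component $m_{\omega''}^{=I}$, for $I\subseteq[R]$, vanishes outside an event of probability $b^{-|I|}$. By Cauchy--Schwarz,
\[
 \Var(m)=\sum_{I\ne\emptyset}\|m^{=I}\|_2^2\le\sum_{I\ne\emptyset}b^{-|I|}\,\E_{\omega''}\|m_{\omega''}^{=I}\|_2^2\le\frac1b .
\]
Chebyshev's inequality gives $\Pr[m(a)<\delta/2]\le4/(b\delta^2)\le\theta$.

\emph{The influences.} By step~2, $g_{a'}$ results from applying noise of rate $\kappa$ to a $[0,1]$-valued function. Its influences therefore sum to at most $\max_{j\ge1}j(1-\kappa)^{2j}\le1/\kappa$. So the list
\[
 \Lambda(a')=\{i:\Inf_i(g_{a'})\ge\tau/2\}
\]
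has at most $2/(\kappa\tau)$ entries. Permuting the coordinates of $a'$ permutes this list accordingly.

Fix $a_2,\dots,a_R$. For $w\in W$, let $\phi(w)=\Pr[1\in\Lambda(w,a'_2,\dots,a'_R)]$. Take $w$ uniformly at random, and condition on the set of coordinates among $2,\dots,R$ whose noisy step used its uniform option. If there are $j$ of them, they are exchangeable with the first coordinate, so $1$ is listed with probability at most $2/(\kappa\tau(j+1))$. For $j\sim\mathrm{Bin}(R-1,\kappa)$ we have $\E[1/(j+1)]\le1/(\kappa R)\le\mu/\kappa$. Thus $\E[\phi]\le2\mu/(\kappa^2\tau)$.

Let $S$ be the set of vertices from which the expected value of $\phi$ after a noisy step is at least $\tau/2$, and let $S'=\{w:\phi(w)\ge\tau/4\}$. Influences are convex and at most $1$. Hence $\Inf_1(f_a)>\tau$ implies $\Pr[1\in\Lambda(a')\mid a]\ge\tau/2$, that is, $a_1\in S$.

By Markov's inequality, $S\cup S'$ has density at most $6\E[\phi]/\tau\le Q\mu$. Split it into at most $3Q$ pieces of size at most $\lfloor\mu|W|/2\rfloor$. Any two pieces lie in a common set of density $\mu$, so the No case gives $\mathcal E(S,S')\le9Q^2\eta\mu$. On the other hand, a noisy step from any vertex of $S$ reaches $S'$ with probability at least $\tau/4$. A step to a random neighbor therefore does so with probability at least $\tau/4-\kappa\ge\tau/8$. It follows that $S$ has density at most $72Q^2\eta\mu/\tau$.

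This bounds $\Pr[\Inf_1(f_a)>\tau]$ for every choice of $a_2,\dots,a_R$. By symmetry and a union bound, some influence of $f_a$ exceeds $\tau$ with probability at most $72Q^2\eta R\mu/\tau\le\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Put $N=|Y|$ and $\Delta=100(16tq)^2$. Draw $16tN$ independent copies of $h$. Discard those containing an element that lies in more than $\Delta$ of the drawn sets, and let $H$ consist of the rest. Each generated element lies in at most $16tq$ other drawn sets in expectation. By Markov's inequality, the expected number of discarded sets is at most $16tN\cdot q\cdot16tq/\Delta=N/100$. So at most $N$ sets are discarded with probability at least $0.99$.

In the Yes case, Lemma~\ref{lem:mono} bounds the expected number of drawn sets that lie in no $X_\ell\times[M]$ by $16tN\delta'=\delta N/100$. With probability at least $0.99$ there are at most $\delta N$ of them.

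In the No case, fix $U_1,\dots,U_t$ of density at least $\delta$. By Lemma~\ref{lem:hit}, each drawn set meets all of them with probability at least $1/2$. By Hoeffding's inequality, fewer than $4tN$ drawn sets do so with probability at most $\eu^{-2tN}$. There are at most $2^{tN}$ choices of $U_1,\dots,U_t$, and $2^{tN}\eu^{-2tN}<0.01$. Hence, with probability at least $0.98$, at least $4tN-N\ge N$ such sets remain in $H$ for every choice.
\end{proof}

\appendix
\section{Compression and enumeration}\label{app:known}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
The optimal dilation is zero or has the form $d(u,v)/r_\ell$. Try all candidates, scale the radii accordingly, and keep the smallest candidate for which a valid solution is found. We may thus assume that there is a $(1,1)$-feasible solution. An inclusion-minimal one has at most $n_0=\min\{n,\lfloor k_{\le L}\rfloor\}$ pairs. For $i\le n_0$, let $\ell(i)$ be the first level with $k_{\le\ell(i)}\ge i$. When the pairs of this solution are sorted by level, the $i$-th has level at least $\ell(i)$.

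Let $K_0=0$ and $K_j=\lfloor(1+\eps)(K_{j-1}+1)\rfloor$, stopping once $K_j\ge n_0$. Create a new level $j$ with budget $K_j-K_{j-1}$ and with the radius of the old level $\ell(K_{j-1}+1)$. Since $K_j>(1+\eps)K_{j-1}$, the new instance is $\eps$-compressed. It is solvable: move the $i$-th pair to the new level $j$ with $K_{j-1}<i\le K_j$, which does not decrease its radius.

Conversely, map each new level $j$ back to the old level $\ell(K_{j-1}+1)$. This map is monotone and preserves radii. The old level has cumulative budget at least $K_{j-1}+1\ge K_j/(1+\eps)$. So an $(\alpha,\beta)$-feasible solution becomes $((1+\eps)\alpha,\beta)$-feasible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:enum}]
We follow \cite{BP}, except that the level is sampled too. Call $x\ge0$ \emph{admissible} if it is supported on levels $h+1,\dots,L$ and has mass at most $k_\ell$ on each level $\ell$.

Start with $C=\emptyset$. Let $U$ be the set of points that $C$ does not cover with dilation $2$. If some admissible $x$ gives coverage at least $1-\eps$ to all of $U$, return $C$ and $x$. Otherwise, linear programming duality yields a probability distribution $w$ on $U$ under which every admissible $x$ has expected coverage less than $1-\eps$. Sample $u$ from $w$. Choose $\ell\in[h]$ with probability $2^{\ell-h-1}$, aborting with the remaining probability. Add $(u,\ell)$ to $C$, abort if $|C_\ell|>k_\ell$, and repeat.

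Call $C$ \emph{consistent} if its pairs can be matched injectively to pairs of $\OPT_{\le h}$, with each $(u,\ell)$ matched to some $(v,\ell)$ such that $d(u,v)\le r_\ell$. Fix such a matching. The balls of the matched pairs of $\OPT$ are then disjoint from $U$. The indicator vector of $\OPT\setminus\OPT_{\le h}$ is admissible. So if the procedure does not return, the balls of the unmatched pairs of $\OPT_{\le h}$ cover $w$-mass more than $\eps$. If $u$ lies in the ball of an unmatched pair $(v,\ell)$ and level $\ell$ is chosen, then $C$ remains consistent.

By induction on the number of unmatched pairs, the probability of returning from a consistent state is at least the product of $\eps2^{\ell-h-1}$ over the unmatched pairs $(v,\ell)$. For $C=\emptyset$, this product is at least
\[
 \eps^{k_{\le h}}\,2^{-\sum_{\ell\le h}k_{\le\ell}}\ \ge\ \bigl(\eps\,2^{-1-1/\eps}\bigr)^{k_{\le h}},
\]
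because the cumulative budgets grow geometrically.
\end{proof}

\end{document}
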